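\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Proj}{{\mathcal P}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\X}{{\mathfrak X}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}[1]{{\mathbf{1}}_{\{#1\}}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}[theo]{Lemma}
\newtheorem{df}[theo]{Definition}

\title{On a Lyapunov function for strongly directed submartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a uniformly elliptic process in~$\R^d$, $d\geq 2$, with bounded
jumps, whose drift, after projection on a fixed plane, stays in a cone of
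opening less than~$\pi$. Menshikov and Popov proved that, outside an event of
stretched-exponentially small probability, such a process spends at most~$n^\gamma$
of its first~$n$ steps at a given site and visits at least~$n^{1-\gamma}$ sites,
where $\gamma<\frac12$. We give a short, self-contained proof of this theorem.
It consists of a one-step estimate for an explicit Lyapunov function and one
application of the maximal inequality for supermartingales. All constants are explicit.
\\[.3cm]\textbf{Keywords:} strongly directed submartingale, local time, range,
Lyapunov function
\\[.3cm]\textbf{AMS subject classifications:} 60G42, 60J55
\end{abstract}

\section{Introduction and results}
\label{s_intro}

Let $d\geq 2$, and let $X=(X_n,n\geq 0)$ be a process on a set of sites
$\X\subset\R^d$, adapted to a filtration $(\F_n,n\geq 0)$. The Markov property
is not assumed. We are interested in the local times and the range of~$X$,
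\[
 L_n(x)=\sum_{k=0}^n\1{X_k=x},\qquad \RR_n=\{X_0,\ldots,X_n\}.
\]
For simple random walk on~$\Z$, both $L_n(0)$ and the cardinality~$|\RR_n|$ are
of order~$n^{1/2}$. The question is when a second dimension makes the former
smaller, and the latter larger, by a power of~$n$.

This question comes from the excited random walk of Benjamini and
Wilson~\cite{BW03}, which gets a push at each new site; a range much larger
than~$n^{1/2}$ lets the pushes overcome the diffusive fluctuations
(see~\cite{AIV,MPRV}). For uniformly elliptic martingales with bounded jumps, it
was answered by Menshikov, Popov, Ram\'\i rez and Vachkovskaia~\cite{MPRV}, using
the Lyapunov function~$\|x\|^b$ with~$b$ slightly less than~$1$. Menshikov and
Popov~\cite{MP} extended the result to processes whose drift lies in a cone.
Their proof, the only earlier one we know of, is a multiscale argument built on
exit probabilities from rectangles. In Section~4 of~\cite{MP} they report an
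unsuccessful search for a proof by Lyapunov functions. Here we give such a proof.

Let us state the assumptions, which are those of~\cite{MP}. We write $\|x\|$ for
the Euclidean norm and $x\cdot y$ for the scalar product. Fix a two-dimensional
subspace $\LL\subset\R^d$, with orthogonal projection~$\Proj_\LL$, and a unit
vector $\ell\in\LL$. The drift of~$X$ is $D_n=\IE(X_{n+1}-X_n\mid\F_n)$.

\begin{df}
\label{d_terms}
Given positive constants $K,r,h,u$, the process~$X$
\begin{itemize}
 \item[(a)] has uniformly bounded jumps if $\|X_{n+1}-X_n\|\leq K$ a.s.\ for every~$n$;
 \item[(b)] is uniformly elliptic if $\IP[(X_{n+1}-X_n)\cdot v>r\mid\F_n]>h$ a.s.\
 for every~$n$ and every unit vector $v\in\R^d$;
 \item[(c)] is a $(u,\ell,\LL)$-strongly directed submartingale if
 $\Proj_\LL D_n\cdot\ell\geq u\|\Proj_\LL D_n\|$ a.s.\ for every~$n$.
\end{itemize}
\end{df}

Decreasing~$u$ only weakens~(c), so we take $u\leq 1$. Set
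\begin{equation}
\label{d_eps}
 \kappa=\frac{r^2h}{K^2},\qquad \eps=\frac{u\kappa}{200}.
\end{equation}
Conditions (a) and~(b) force $r\leq K$ and $h\leq 1$, so that $\kappa\leq 1$.
The following is Theorem~1.4 of~\cite{MP}, with values supplied for the constants.

\begin{theo}
\label{t_main}
Let~$X$ satisfy (a)--(c), and put
\[
 \gamma=\frac12-\frac{\eps}{4},\qquad \delta=\frac{\eps}{4},\qquad
 C_1=e^2,\qquad C_2=\frac{\eps^2}{16}.
\]
Then, for every $n\geq 1$ and any starting point~$X_0$, deterministic or random,
\begin{equation}
\label{eq_local}
 \IP[L_n(X_0)>n^\gamma]\leq C_1e^{-C_2n^\delta}
\end{equation}
and
\begin{equation}
\label{eq_range}
 \IP[|\RR_n|<n^{1-\gamma}]\leq C_1ne^{-C_2n^\delta}.
\end{equation}
\end{theo}

The proof uses the planar process $Z_k=K^{-1}\Proj_\LL(X_k-X_0)$ and the
following functions of $z\in\LL$:
\begin{equation}
\label{d_f}
 \rho(z)=\sqrt{1+\|z\|^2},\qquad
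 g(z)=z\cdot\ell+\frac u2\,\rho(z),\qquad
 f(z)=\frac{g(z)}{\rho(z)^\eps}.
\end{equation}
Here is the reason for this choice. A drift~$\mu$ in the cone raises $z\cdot\ell$
by at least $u\|\mu\|$ and lowers $\frac u2\rho$ by at most $\frac u2\|\mu\|$.
In addition, fluctuations perpendicular to~$z$ raise~$\rho$ by an amount of
order~$1/\rho$. So~$g$ gains on average at least a constant times
$\|\mu\|+1/\rho$ per step. Dividing by~$\rho^\eps$ makes the growth sublinear,
and costs only a fraction~$O(\eps)$ of this gain. The precise statement is

\begin{lmm}
\label{l_step}
Let~$X$ satisfy (a)--(c), and let $\Delta_k=f(Z_{k+1})-f(Z_k)$. Then, a.s.\ for
every $k\geq 0$,
\[
 \IE(\Delta_k\mid\F_k)\geq\eps\rho(Z_k)^{-1-\eps}
 \qquad\text{and}\qquad
 |\Delta_k|\leq 2\rho(Z_k)^{-\eps}.
\]
\end{lmm}

Section~\ref{s_step} contains the proof of Lemma~\ref{l_step}, and
Section~\ref{s_main} deduces Theorem~\ref{t_main} from it.
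Section~\ref{s_final} compares the argument with earlier ones and recalls a
question that it does not answer.

\section{Increments of the Lyapunov function}
\label{s_step}

\textit{Proof of Lemma~\ref{l_step}.}
Fix~$k$, and abbreviate $z=Z_k$, $\xi=Z_{k+1}-Z_k$ and $\mu=\IE(\xi\mid\F_k)$.
Since~$\LL$ is a plane, there is an $\F_k$-measurable unit vector $v\in\LL$
with $v\cdot z=0$. Conditions (a)--(c) give\footnote{For a deterministic unit
vector~$v$, the second inequality is immediate from~(b). Its left-hand side is a
quadratic form in~$v$, so by continuity it holds a.s.\ for all unit vectors at
once, and hence for $\F_k$-measurable ones.}
\begin{equation}
\label{eq_hyp}
 \|\xi\|\leq 1,\qquad \IE\big((\xi\cdot v)^2\mid\F_k\big)\geq\kappa,\qquad
 \mu\cdot\ell\geq u\|\mu\|.
\end{equation}
Write $\rho,g$ for the values of these functions at~$z$, write $\rho',g'$ for
their values at $z+\xi$, and let $\eta=\rho'-\rho$. As~$\rho$ is the length of the
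vector $(z,1)\in\LL\times\R$, we have $|\eta|\leq 1\leq\min(\rho,\rho')$.
Consequently,
\begin{equation}
\label{eq_crude}
 \tfrac12\rho\leq\rho'\leq 2\rho,\qquad |g|\leq\tfrac32\rho,\qquad
 |g'-g|\leq\tfrac32,\qquad |g'|\leq 3\rho.
\end{equation}

First, we bound the mean of~$\eta$ from below. The vector $(z+\xi,1)$ has
length~$\rho'$, and its components along the orthonormal vectors $(z,1)/\rho$ and
$(v,0)$ are $s=\rho+z\cdot\xi/\rho$ and $\xi\cdot v$. Thus $|s|\leq\rho'\leq 2\rho$, and
\[
 (\xi\cdot v)^2\leq(\rho'+s)(\rho'-s)
 \leq 4\rho\Big(\eta-\frac{z\cdot\xi}{\rho}\Big).
\]
Taking conditional expectations and using $\|z\|\leq\rho$, we get
\begin{equation}
\label{eq_eta}
 \IE(\eta\mid\F_k)\geq-\|\mu\|+\frac{\kappa}{4\rho}.
\end{equation}

Next, we expand~$\Delta_k$. For $t\geq-\frac12$, the second derivative of
$(1+t)^{-\eps}$ lies between~$0$ and $\eps(1+\eps)2^{2+\eps}\leq 6\eps$. Hence
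$(1+\eta/\rho)^{-\eps}=1-\eps\eta/\rho+\theta$ with $|\theta|\leq 3\eps/\rho^2$.
Since $g'-g=\xi\cdot\ell+\frac u2\eta$, this gives
\begin{equation}
\label{eq_expand}
 \rho^\eps\Delta_k=g'\Big(1+\frac\eta\rho\Big)^{-\eps}-g=\xi\cdot\ell+a\eta+R,
\end{equation}
where
\[
 a=\frac u2-\frac{\eps g}{\rho},\qquad R=\theta g'-\frac{\eps(g'-g)\eta}{\rho}.
\]
The coefficient~$a$ is $\F_k$-measurable, and by \eqref{d_eps} and~\eqref{eq_crude}
we have $\frac u4\leq a\leq\frac{3u}{4}$ and $|R|\leq 11\eps/\rho$. Therefore
$\rho^\eps|\Delta_k|\leq 1+\frac34+11\eps\leq 2$. Finally, \eqref{eq_hyp},
\eqref{eq_eta} and~\eqref{eq_expand} yield
\[
 \rho^\eps\,\IE(\Delta_k\mid\F_k)
 \geq(u-a)\|\mu\|+\frac{a\kappa}{4\rho}-\frac{11\eps}{\rho}
 \geq\Big(\frac{u\kappa}{16}-11\eps\Big)\frac1\rho\geq\frac\eps\rho,
\]
because $u\kappa=200\eps$.
\qed

\section{Proof of Theorem~\ref{t_main}}
\label{s_main}

Fix $n\geq 1$, and let
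\[
 \lambda=\frac\eps8\,n^{-(1-\eps)/2},\qquad c=\frac{\lambda\eps}{2},\qquad
 \rho_k=\rho(Z_k).
\]
For $|y|\leq 1$ we have $e^{-y}\leq 1-y+y^2$. Since $|\lambda\Delta_k|\leq 1$,
Lemma~\ref{l_step} implies
\[
 \IE(e^{-\lambda\Delta_k}\mid\F_k)\leq 1-2c\rho_k^{-1-\eps}+4\lambda^2\rho_k^{-2\eps}.
\]
If $\rho_k\leq\sqrt n$, then $4\lambda\rho_k^{1-\eps}\leq\eps/2$, so the last term
is at most $c\rho_k^{-1-\eps}$. If $\rho_k>\sqrt n$, that term is at most
$4\lambda^2n^{-\eps}\leq 1/n$. As $\rho(0)=1$, in both cases
\[
 \IE(e^{-\lambda\Delta_k}\mid\F_k)\leq 1+\frac1n-c\rho_k^{-1-\eps}
 \leq\exp\Big(\frac1n-c\1{Z_k=0}\Big).
\]
In other words,
\[
 M_k=\exp\Big(c\sum_{j=0}^{k-1}\1{Z_j=0}-\lambda\big(f(Z_k)-f(0)\big)-\frac kn\Big)
\]
is a positive supermartingale with $M_0=1$. The maximal inequality for such
processes states that $\IP[\max_{k\leq n}M_k\geq A]\leq 1/A$ for all $A>0$.

Now, let $t>0$ and suppose that $L_n(X_0)>t$. Take the largest $k\leq n$ with
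$X_k=X_0$. Then $Z_k=0$, and $Z_j=0$ for more than $t-1$ indices $j<k$, so that
$M_k\geq e^{c(t-1)-1}\geq e^{ct-2}$. By the maximal inequality,
\begin{equation}
\label{eq_tail}
 \IP[L_n(X_0)>t]\leq e^{2-ct}
 =\exp\Big(2-\frac{\eps^2}{16}\cdot\frac{t}{n^{(1-\eps)/2}}\Big).
\end{equation}
With $t=n^\gamma$, this is~\eqref{eq_local}.

It remains to treat the range. If $|\RR_n|<n^{1-\gamma}$, then some site occurs
more than~$n^\gamma$ times among $X_0,\ldots,X_{n-1}$. Considering its first
occurrence, we see that for some $j\in\{0,\ldots,n-1\}$ the process
$(X_{j+k},k\geq 0)$ is at its starting point more than~$n^\gamma$ times up to
time~$n$. For each fixed~$j$, this process satisfies (a)--(c) with the same
constants, relative to the filtration $(\F_{j+k},k\geq 0)$. Applying~\eqref{eq_local}
to it and summing over~$j$, we obtain~\eqref{eq_range}.
\qed

\section{Final remarks and open problems}
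\label{s_final}

Let us compare the above with the proof in~\cite{MP}. There, the drift is first
subtracted, and the resulting martingale is shown to be uniformly elliptic. An
exit estimate for thin rectangles is extended to all rectangles by steering the
martingale around a point. This is used to improve the gambler's ruin probability
on each dyadic scale, and the product over the scales bounds from below the
probability of avoiding a cone for~$n$ steps. None of these steps is needed here.
Moreover, Lemma~\ref{l_step} holds on the whole plane, the origin included, so we
need not stop the process on a boundary, force it away from its starting point,
or cut its path into excursions.

Several ingredients come from earlier work. Lowering the degree of a convex
function from~$1$ to $1-\eps$ is the idea of Lemma~5.2 of~\cite{MPRV}. Looking for
a sublinear Lyapunov function suited to the cone was proposed in Section~4
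of~\cite{MP}, where the suggested starting point was the family of harmonic
functions in wedges used in~\cite{MMW}. At infinity, our~$f$ behaves like
$\|z\|^{1-\eps}(\cos\varphi+\frac u2)$, with~$\varphi$ the angle between~$z$
and~$\ell$; products of a power of the radius and a function of the angle are
classical barriers for uniformly elliptic operators in cones,
see~\cite{Leoni,Miller}. The passage from a one-step estimate to an exponential
supermartingale is the standard one, as in~\cite{Freedman}, and the deduction
of~\eqref{eq_range} from~\eqref{eq_local} is essentially that of~\cite{MP}. What we
add is the function~\eqref{d_f}, together with the way it is used to count the
visits to the origin. We do not impose the boundary conditions envisaged
in~\cite{MP}. The function~$f$ is unbounded in both directions, which does no
harm, since a lower bound on~$M_k$ is needed only at times when $Z_k=0$.

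The proof gives somewhat more than Theorem~\ref{t_main}. By~\eqref{eq_tail}, the
local time has an exponential tail on the scale~$n^{(1-\eps)/2}$. Also, uniform
ellipticity entered only through the second inequality in~\eqref{eq_hyp}. So~(b)
may be replaced by the assumption that, for some $\kappa\in(0,1]$, we have
$\IE\big(((X_{n+1}-X_n)\cdot v)^2\mid\F_n\big)\geq\kappa K^2$ a.s.\ for all~$n$ and
all unit vectors $v\in\LL$.

We have not tried to optimize the numerical constants. However, Example~4.1
of~\cite{MP} shows that no single $\gamma<\frac12$ can serve in~\eqref{eq_local}
for all values of the parameters, even for martingales. For the range, Menshikov
and Popov ask whether a bound of the form~\eqref{eq_range} holds for every
$\gamma>0$. Our argument controls the range only through the largest local time,
and so it leaves this question untouched.

\end{document}
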